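\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\rmm}{\mathrm{m}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dX}{{\dot X}}
\newcommand{\dx}{{\dot x}}

\begin{document}

\title[Multi-invariant measures via rational translations]{Multi-invariant measures on nilmanifolds via rational translations}
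\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Z.~Wang, an ergodic invariant measure of a $\bZ^r$-action by nilmanifold automorphisms is the Haar measure unless, up to finite index, some algebraic factor is virtually cyclic or has zero entropy. We give a short deduction of this theorem from the case of a totally irreducible torus, which is due to Einsiedler and Lindenstrauss and on which the original proof also rests. The deduction couples the measure with its translates by small rational elements. It uses no leafwise measures, Lyapunov exponents or unipotent dynamics.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Main results}

Let $G$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma$, and let $\rmm_X$ be the Haar probability measure of the nilmanifold $X=G/\Gamma$. We consider actions $\alpha:\bfn\mapsto\alpha^\bfn$ of $\bZ^r$ on $X$ by automorphisms, that is, by automorphisms of $G$ preserving $\Gamma$.

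A connected closed subgroup $H\subset G$ is {\bf rational} if $H\cap\Gamma$ is a lattice in $H$. When $H$ is also normal and $\alpha$-invariant, the nilmanifold $X/H=G/H\Gamma$ with the induced action is an {\bf algebraic factor}. An example is the torus $X_\ab=X/[G,G]$. An action is {\bf virtually cyclic} if its image has rank at most $1$. A subgroup is {\bf virtually invariant} if some finite index subgroup of $\bZ^r$ preserves it, and an action on a torus is {\bf totally irreducible} if no proper non-trivial subtorus is virtually invariant.

Our purpose is to give a simple proof of the main theorem of \cite{W18}.

\begin{theorem}[Wang]\label{MainThm}
Let $\mu\neq\rmm_X$ be an ergodic invariant probability measure for an action $\alpha:\bZ^r\curvearrowright X$ by automorphisms. Then there is a finite index subgroup $\Sigma\subset\bZ^r$ with the following property. For each $\alpha|_\Sigma$-ergodic component $\mu'$ of $\mu$, the action $\alpha|_\Sigma$ has a non-trivial algebraic factor on which at least one of the following holds:
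\begin{enumerate}
\item every $\bfn\in\Sigma$ acts with zero entropy for the image of $\mu'$;
\item the action of $\Sigma$ is virtually cyclic.
\end{enumerate}
\end{theorem}

The only rigidity result that we quote is the following.

\begin{theorem}[{\cite[Thm.~1.1]{EL03}}]\label{ELThm}
Let $\alpha$ be a totally irreducible $\bZ^r$-action by automorphisms of a torus $T$, and assume that it is not virtually cyclic. If $\nu$ is an ergodic $\alpha$-invariant probability measure, then either $\nu=\rmm_T$, or $h_\nu(\alpha^\bfn)=0$ for all $\bfn\in\bZ^r$.
\end{theorem}

Two further results of \cite{W18} come out of the same argument.

\begin{corollary}\label{LiftCor}
Assume that $\alpha$ has no non-trivial virtually cyclic algebraic factor. Then $\rmm_X$ is the only invariant probability measure that projects to $\rmm_{X_\ab}$, and $X$ is the only closed invariant set that projects onto $X_\ab$.
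\end{corollary}

The idea is easiest to see in a model case. Let $T$ be as in Theorem \ref{ELThm}, and let $\phi:A\to T$ be a measurable equivariant map from a torus $(A,\rmm_A)$ on which some element acts ergodically. A torsion point $q\in A$ is fixed by a finite index subgroup, and $x\mapsto\phi(x+q)-\phi(x)$ is equivariant for that subgroup. When $q$ is small, the law of this difference is close to a Dirac mass and so is not $\rmm_T$. By Theorem \ref{ELThm} it has zero entropy. Since $\rmm_A$ has completely positive entropy, the difference is constant, and it follows that $\phi$ is affine. We will run this argument with the fiber measures of $\mu$ in place of $\phi$, and with a rational element of $G$ in place of $q$.

\subsection{Background}

The subject begins with Furstenberg's work \cite{F67} on $\times2$ and $\times3$, and with Rudolph's classification \cite{Ru90} of their ergodic invariant measures of positive entropy. Under additional hypotheses, Rudolph's theorem was extended to tori by Katok and Spatzier \cite{KS96} and to nilmanifolds by Kalinin and Spatzier \cite{KS05}. Einsiedler and Lindenstrauss proved Theorem \ref{ELThm} in \cite{EL03}. They also announced there a theorem for reducible actions on tori and solenoids, whose proof appeared in \cite{EL22}. We do not use that theorem: reducible tori are covered by the argument below.

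The only earlier proof of Theorem \ref{MainThm} known to us is the one in \cite{W18}. It quotes a relative form of Theorem \ref{ELThm}, and then obtains translation invariance of leafwise measures in four separate cases. This involves the suspension flow, a shearing argument for Jordan blocks, the product structure of leafwise measures and a comparison of entropies. Ratner's theorem and an argument with algebraic groups then turn leafwise invariance into invariance under a normal rational subgroup. Here all of these steps are replaced by one coupling, used twice. Besides Theorem \ref{ELThm}, we need only classical facts about Pinsker $\sigma$-algebras and nilmanifolds.

Several ingredients have earlier sources. From \cite{W18} we keep the induction along totally irreducible central tori, the choice of an element acting trivially on a virtually cyclic fiber, and the use of an invariant measure on a countable family of subgroups, which follows \cite{BQ13}. Applying measure rigidity to a joining was suggested by Thouvenot, see \cite{KKS02}. Torsion translations are central to Host's proof \cite{H95} of Rudolph's theorem, and differences along homoclinic points were used for isomorphism rigidity by Bhattacharya and Schmidt \cite{BS03}. Our last step is a variant of the classical commutator argument for eigenfunctions on nilmanifolds, see \cite{P70}. We have not seen elsewhere the application of Theorem \ref{ELThm} to the coupling of Section \ref{SecCoupling}.

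\subsection{Organization of paper}

Section \ref{SecPrelim} collects standard facts. Section \ref{SecInductive} reduces Theorem \ref{MainThm} and Corollary \ref{LiftCor} to two propositions. The coupling is constructed in Section \ref{SecCoupling}. The first proposition is proved in Section \ref{SecCentral} using central translations, and the second in Section \ref{SecNoncentral} using a non-central one.

\section{Preliminaries}\label{SecPrelim}

\subsection{Central tori and rational elements}\label{SecNil}

We refer to \cite[Ch.~5]{CG90} for rational subgroups. From now on tori are written multiplicatively, and induced actions are still called $\alpha$.

The center of $G$ is rational. Its quotient by its intersection with $\Gamma$ is a torus $C$, which acts freely on $X$. A subtorus $T\subset C$ is the image of a central rational subgroup $Z$, and $X$ is a principal $T$-bundle over $X/T:=X/Z$. If a $T$-invariant measure on $X$ projects to $\rmm_{X/T}$, it equals $\rmm_X$.

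Call $q\in G$ {\bf rational} if $q^k\in\Gamma$ for some $k\geq1$. In this case
\[\Sigma_q=\{\bfn\in\bZ^r:\alpha^\bfn(q)\Gamma=q\Gamma\}\]
has finite index in $\bZ^r$. Indeed, $\log\alpha^\bfn(q)\in\frac1k\log\Gamma$, so by the Baker--Campbell--Hausdorff formula the logarithms of the elements of $\bigcup_\bfn\alpha^\bfn(q)\Gamma$ have bounded denominators. This union of cosets is therefore closed and discrete, and its image in the compact space $X$ is finite.

\subsection{Ergodic elements}

The next result is classical.

\begin{theorem}[Parry \cite{P69}]\label{ParryThm}
If an automorphism of $X$ induces an ergodic automorphism of $X_\ab$, then it has completely positive entropy with respect to $\rmm_X$. In particular, all its non-zero powers are ergodic on $X$.
\end{theorem}

The following lemma is essentially due to Starkov \cite{S99}.

\begin{lemma}\label{ErgLemma}
The following conditions are equivalent, and they pass to finite index subgroups and to algebraic factors:
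\begin{enumerate}
\item $\alpha$ has no non-trivial virtually cyclic algebraic factor;
\item every subgroup of $\bZ^r$ of rank at least $r-1$ contains an element that acts ergodically on $(X,\rmm_X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (2) is clearly inherited. It implies (1), because the kernel of a non-trivial virtually cyclic factor action has rank at least $r-1$ and contains no ergodic element.

Assume (1), and let $\chi_1,\dots,\chi_l:\bZ^r\to\bC^\times$ be the joint eigenvalues of $\alpha$ on $\widehat{X_\ab}\otimes\bC$. The characters fixed by $\ker\chi_i$ form a non-trivial primitive invariant subgroup of $\widehat{X_\ab}$. It is dual to a non-trivial torus factor on which $\ker\chi_i$ acts trivially, so $\ker\chi_i$ has rank at most $r-2$. A subgroup of rank at least $r-1$ thus contains some $\bfn$ outside the finitely many subspaces $\bQ\ker\chi_i$. No $\chi_i(\bfn)$ is a root of unity, so $\alpha^\bfn$ is ergodic on $X_\ab$, and hence on $X$.
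\end{proof}

\subsection{Pinsker components}

Fix an element $\bfa\in\bZ^r$, to be chosen in \S\ref{SecProof}. A {\bf system} is a measure-preserving action of a finite index subgroup $\Sigma\subset\bZ^r$ on a standard probability space $(W,\lambda)$. It need not be ergodic. Let $\Pi_W$ be the Pinsker $\sigma$-algebra of a positive multiple of $\bfa$ that lies in $\Sigma$, that is, the largest invariant $\sigma$-algebra on which this transformation has zero entropy. It is independent of the multiple and $\Sigma$-invariant, and it contains the invariant sets and the tail $\sigma$-algebra of every finite partition \cite{Ro67}. Whenever we pass to a finite index subgroup, we tacitly replace $\bfa$ by such a multiple.

The conditional measures of $\lambda$ with respect to $\Pi_W$ are the {\bf Pinsker components} of $\lambda$. The following fact is well known.

\begin{lemma}\label{PinskerLemma}
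Let $\phi:(W,\lambda)\to(V,\nu)$ be a factor map of systems. For almost every $w$, the map $\phi$ sends the Pinsker component of $\lambda$ at $w$ to the Pinsker component of $\nu$ at $\phi(w)$.
\end{lemma}

\begin{proof}
Regard $\Pi_V$ as a subalgebra of $\Pi_W$, and let $R$ be the transformation defining them. Let $\cP$ be a finite partition pulled back from $V$, and let $\cQ\subset\Pi_W$ be a finite partition. For all $k\geq1$,
\[H\Big(\cP\Bigm|\bigvee_{j\geq k}R^{-j}\cP\Big)\leq h(R^k,\cP)\leq h(R^k,\cQ)+H(\cP|\cQ)=H(\cP|\cQ).\]
The tail of $\cP$ lies in $\Pi_V$. Letting $k\to\infty$ and letting $\cQ$ increase to $\Pi_W$, we get $H(\cP|\Pi_V)\leq H(\cP|\Pi_W)$. By strict concavity, the atoms of $\cP$ have the same conditional probabilities given $\Pi_V$ and given $\Pi_W$.
\end{proof}

Together with Theorem \ref{ParryThm}, this gives:

\begin{corollary}\label{HaarCor}
Suppose that an invariant probability measure $\mu$ on $X$ projects to the Haar measure of an algebraic factor on which $\bfa$ acts ergodically. Then so does almost every Pinsker component of $\mu$.
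\end{corollary}

\begin{definition}
An action on a torus is {\bf adapted} if it is totally irreducible, and either it is not virtually cyclic or some positive multiple of $\bfa$ acts trivially.
\end{definition}

This property survives restriction to a finite index subgroup and passage to the quotient by a finite invariant subgroup. We restate Theorem \ref{ELThm} in the form in which it will be used.

\begin{lemma}\label{Dichotomy}
Let $\nu$ be an invariant probability measure for an adapted action on a torus $T$. Then almost every Pinsker component of $\nu$ is either $\rmm_T$ or a Dirac mass.
\end{lemma}

\begin{proof}
If $\alpha^\bfa$ is not ergodic on $T$, then the fixed set of some positive power has non-trivial identity component. This is an invariant subtorus, hence all of $T$. So $\alpha^\bfa$ has finite order, and the Pinsker components are Dirac masses.

If $\alpha^\bfa$ is ergodic, the action is not virtually cyclic. Applying Theorem \ref{ELThm} to the ergodic components of $\nu$, we split $T$ into two invariant sets. On the first, $\nu$ is a multiple of $\rmm_T$, and $\Pi_T$ is trivial by Theorem \ref{ParryThm}. On the second, $\alpha^\bfa$ has zero entropy, and $\Pi_T$ is the full $\sigma$-algebra.
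\end{proof}

\section{The inductive argument}\label{SecInductive}

\subsection{Statement of the claim}

The induction is carried out for the following statement, in which $\mu$ is not required to be ergodic.

\begin{theorem}\label{IndThm}
Assume that $\alpha$ has no non-trivial virtually cyclic algebraic factor, and let $\mu$ be an invariant probability measure on $X$. Suppose that, for every finite index subgroup $\Sigma\subset\bZ^r$, the measure $\mu$ projects to the Haar measure on every totally irreducible torus that is an algebraic factor of $\alpha|_\Sigma$. Then $\mu=\rmm_X$.
\end{theorem}

The inductive step takes place in the following situation.

\begin{setting}\label{Setting}
The action $\alpha$ preserves a subtorus $T\subset C$, and its restriction to $T$ is adapted. The element $\bfa$ acts ergodically on $(\dX,\rmm_\dX)$, where $\dX=X/T$. The probability measure $\mu$ on $X$ is $\alpha$-invariant and projects to $\rmm_\dX$.
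\end{setting}

Let $(\Omega,\bP)$ be the factor of $(X,\mu)$ defined by $\Pi_X$, and write
\[\mu=\int_\Omega\mu_\omega\di\bP(\omega)\]
for the decomposition into Pinsker components. Then $\alpha^\bfn_*\mu_\omega=\mu_{\bfn.\omega}$ almost surely. Let $S_\omega=\{c\in C:c_*\mu_\omega=\mu_\omega\}$, a closed subgroup of $C$.

\begin{proposition}\label{CentralProp}
In Setting \ref{Setting}, for almost every $\omega$ with $\mu_\omega\neq\rmm_X$, the group $S_\omega$ is virtually invariant, $S_\omega T=C$, and $S_\omega\cap T$ is finite.
\end{proposition}

\begin{proposition}\label{NoncentralProp}
In Setting \ref{Setting}, if $T=C$ and $G$ is not abelian, then $\mu=\rmm_X$.
\end{proposition}

\subsection{The proof}\label{SecProof}

We grant the two propositions for the rest of this section.

\begin{proof}[Proof of Theorem \ref{IndThm}]
We induct on $\dim X$, the case of a point being trivial. The hypotheses pass to finite index subgroups and to algebraic factors. So we may assume that $\mu$ projects to $\rmm_{X/S}$ for every non-trivial virtually invariant subtorus $S\subset C$.

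Let $T$ be such a subtorus of minimal dimension. After passing to a finite index subgroup, $T$ is invariant, and it is totally irreducible by minimality. By Lemma \ref{ErgLemma}, choose $\bfa$ acting ergodically on $X$. If the action on $T$ is virtually cyclic, choose $\bfa$ in its kernel, which has rank at least $r-1$. We are now in Setting \ref{Setting}.

Suppose that $T\neq C$. By Corollary \ref{HaarCor}, almost every $\mu_\omega$ projects to $\rmm_{X/S}$ for all of the countably many subtori $S$ above. By Proposition \ref{CentralProp}, almost every $\mu_\omega\neq\rmm_X$ is invariant under one of these subtori, namely the identity component of $S_\omega$. A measure with both properties is $\rmm_X$. Hence $\mu_\omega=\rmm_X$ almost surely, and $\mu=\rmm_X$.

Suppose that $T=C$. If $G$ is abelian, then $X=T$ is a totally irreducible torus, and $\mu=\rmm_X$ by hypothesis. Otherwise Proposition \ref{NoncentralProp} applies.
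\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
If $\alpha$ has a non-trivial virtually cyclic algebraic factor, take $\Sigma=\bZ^r$. Otherwise Theorem \ref{IndThm} gives a finite index subgroup $\Sigma$ and a totally irreducible torus factor $X/H$ of $\alpha|_\Sigma$ on which the image of $\mu$ is not the Haar measure. This factor is non-trivial, so by Lemma \ref{ErgLemma} it is not virtually cyclic.

Some $\alpha|_\Sigma$-ergodic component $\mu'$ of $\mu$ does not project to $\rmm_{X/H}$. By Theorem \ref{ELThm}, its image has zero entropy for every $\bfn\in\Sigma$. As $\mu$ is ergodic, every other component has the form $\alpha^\bfm_*\mu'$ with $\bfm\in\bZ^r$, and it satisfies (1) on the factor $X/\alpha^\bfm(H)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{LiftCor}]
Every torus factor is a quotient of $X_\ab$, so the first assertion follows from Theorem \ref{IndThm}. A closed invariant set that projects onto $X_\ab$ carries a probability measure projecting to $\rmm_{X_\ab}$. Averaging it over large boxes in $\bZ^r$ and taking a limit gives an invariant measure with the same properties. This measure is $\rmm_X$, which has full support.
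\end{proof}

\section{Coupling with a rational translate}\label{SecCoupling}

From now on we work in Setting \ref{Setting}. Put $A=\dX_\ab$, and write $\dx\in\dX$ and $\bar x\in A$ for the images of $x\in X$. If $x$ and $y$ lie in the same fiber over $\dX$, let $y/x$ be the element $t\in T$ with $y=tx$.

\subsection{Translations that are central on the base}

Let $Z\subset G$ be the central rational subgroup with image $T$, and let $N\subset G$ be the preimage of the center of $G/Z$. It is an invariant rational subgroup containing the center of $G$.

For $\gamma\in N\cap\Gamma$, the map $g\mapsto[\gamma,g]=\gamma g\gamma^{-1}g^{-1}$ is a homomorphism $G\to Z$. It is trivial on $Z[G,G]$ and sends $\Gamma$ into $Z\cap\Gamma$, so it induces a homomorphism $c_\gamma:A\to T$. Since $\gamma g\Gamma=[\gamma,g]g\Gamma$, we have
\begin{equation}\label{CommEq}
\gamma x=c_\gamma(\bar x)\,x\qquad(x\in X).
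\end{equation}

\subsection{Fourier coefficients along fibers}

By Corollary \ref{HaarCor}, we can disintegrate
\[\mu_\omega=\int_\dX\mu_{\omega,\dx}\di\rmm_\dX(\dx),\]
where $\mu_{\omega,\dx}$ is a probability measure on the fiber over $\dx$ that depends measurably on $(\omega,\dx)$. For a character $\xi\in\widehat T$, put
\[f_{\omega,\xi}(x)=\int\xi(y/x)\di\mu_{\omega,\dx}(y).\]
Then $|f_{\omega,\xi}|\leq1$. Moreover $\mu_\omega=\rmm_X$ if and only if $f_{\omega,\xi}=0$ in $L^2(\rmm_X)$ for all $\xi\neq1$.

Say that a bounded Borel function $F$ on $X$ has {\bf type $\xi$} if $F(tx)=\xi(t)F(x)$ for all $t\in T$ and $x\in X$. For instance, $\overline{f_{\omega,\xi}}$ has type $\xi$. If $F$ has type $\xi$, then $F(y)=\xi(y/x)F(x)$ on the fiber of $x$, and hence
\begin{equation}\label{DensityEq}
\int F\di\mu_\omega=\int Ff_{\omega,\xi}\di\rmm_X.
\end{equation}
Finally, for $q\in G$ let
\[\Phi_{\omega,\xi}(q)=\int f_{\omega,\xi}(qx)\,\overline{f_{\omega,\xi}(x)}\di\rmm_X(x).\]
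Translation is continuous in $L^2(\rmm_X)$, so $\Phi_{\omega,\xi}$ is continuous. Its value at the identity is $\|f_{\omega,\xi}\|_2^2$.

\subsection{The coupling}

Let $q\in N$ be rational. On the space
\[W_q=\{(\omega,y,y')\in\Omega\times X\times X:\dot y'=q\dot y\}\]
consider the probability measure
\[\lambda_q=\int_\Omega\int_\dX\delta_\omega\times\mu_{\omega,\dx}\times\mu_{\omega,q\dx}\di\rmm_\dX(\dx)\di\bP(\omega).\]
We treat $\omega$, $y$, $y'$ as random variables, and define $D:W_q\to T$ by
\[y'=D\cdot qy.\]

\begin{lemma}\label{EquivLemma}
The diagonal action of $\Sigma_q$ preserves $W_q$ and $\lambda_q$. The map $(\bar y,D):W_q\to A\times T$ is equivariant for an action $\beta$ of $\Sigma_q$ by automorphisms of $A\times T$, which induces $\alpha$ on the subtorus $T$ and on the quotient $A$. If $q$ is central in $G$, then $D$ itself is equivariant for $\alpha|_{\Sigma_q}$.
\end{lemma}

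\begin{proof}
For $\bfn\in\Sigma_q$, write $\alpha^\bfn(q)=q\gamma$ with $\gamma\in N\cap\Gamma$. By \eqref{CommEq},
\[\alpha^\bfn(qx)=c_\gamma(\alpha^\bfn\bar x)\cdot q\,\alpha^\bfn x\qquad(x\in X).\]
In particular $\alpha^\bfn$ commutes with $q$ on $\dX$. Since $\alpha^\bfn_*\mu_{\omega,\dx}=\mu_{\bfn.\omega,\alpha^\bfn\dx}$ almost everywhere, the first assertion follows.

Applying $\alpha^\bfn$ to the relation $y'=D\cdot qy$, we see that $(\bar y,D)$ is transformed by the automorphism
\[\beta^\bfn(v,t)=\big(\alpha^\bfn v,\ \alpha^\bfn(t)\,c_\gamma(\alpha^\bfn v)\big).\]
These automorphisms form an action because $(\bar y,D)$ is surjective. If $q$ is central, then so is $\gamma$, and $c_\gamma$ is trivial.
\end{proof}

Thus $(W_q,\lambda_q)$ is a system. We write $\kappa$ for its Pinsker components.

\begin{lemma}\label{CouplingLemma}
\begin{enumerate}
\item Almost every $\kappa$ lies over a single point $\omega\in\Omega$, and under $\kappa$ both $y$ and $y'$ have law $\mu_\omega$.
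\item Let $\xi\in\widehat T$. For almost every $\omega$ with $\Phi_{\omega,\xi}(q)\neq0$, a positive proportion of the components $\kappa$ over $\omega$ satisfy $\int\xi(D)\di\kappa\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $q$ preserves $\rmm_\dX$, both $(\omega,y)$ and $(\omega,y')$ have law $\int\delta_\omega\times\mu_\omega\di\bP$. So $y$ and $y'$ are factor maps onto $(X,\mu)$, and $\omega$ is the image of each of them in the Pinsker factor $\Omega$. In particular $\omega$ is $\Pi_{W_q}$-measurable. Now apply Lemma \ref{PinskerLemma} to $y$ and to $y'$.

(2) For any $x$ in the fiber of $y$ we have $D=(y'/qx)(y/x)^{-1}$. Given $\omega$ and $\dx$, the points $y$ and $y'$ are independent, so the mean of $\xi(D)$ is $f_{\omega,\xi}(qx)\overline{f_{\omega,\xi}(x)}$. Integrating over $x$ gives
\[\bE\big(\xi(D)\bigm|\omega\big)=\Phi_{\omega,\xi}(q).\]
By (1), the left side is the average of $\int\xi(D)\di\kappa$ over the components $\kappa$ lying over $\omega$.
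\end{proof}

\section{Case of central translations}\label{SecCentral}

\begin{proof}[Proof of Proposition \ref{CentralProp}]
Let $q$ be a rational element of the center of $G$, and let $\xi\neq1$. By Lemmas \ref{EquivLemma}, \ref{PinskerLemma} and \ref{Dichotomy}, the law of $D$ under almost every $\kappa$ is either $\rmm_T$ or a Dirac mass. It cannot be $\rmm_T$ if $\int\xi(D)\di\kappa\neq0$. So by Lemma \ref{CouplingLemma}, for almost every $\omega$ with $\Phi_{\omega,\xi}(q)\neq0$, there is a component $\kappa$ under which $D$ is a constant $t$ and both $y$ and $y'=tqy$ have law $\mu_\omega$. This means that $(tq)_*\mu_\omega=\mu_\omega$. As there are countably many pairs $(q,\xi)$, for almost every $\omega$ and all such pairs we have
\begin{equation}\label{StabEq}
\Phi_{\omega,\xi}(q)\neq0\quad\Longrightarrow\quad\text{the image of $q$ in $C$ lies in }S_\omega T.
\end{equation}

If $\mu_\omega\neq\rmm_X$, then $f_{\omega,\xi}\neq0$ for some $\xi\neq1$, and $\Phi_{\omega,\xi}$ does not vanish near the identity. Rational elements are dense in the center of $G$. By \eqref{StabEq}, the closed subgroup $S_\omega T$ contains a neighborhood of the identity in $C$. Hence $S_\omega T=C$.

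A torus has only countably many closed subgroups, and $S_{\bfn.\omega}=\alpha^\bfn(S_\omega)$. The law of $S_\omega$ is therefore an invariant probability measure on a countable set, and each of its atoms has a finite orbit. So $S_\omega$ is almost surely virtually invariant. Finally, if $\mu_\omega\neq\rmm_X$, then $S_\omega$ does not contain $T$, since $\mu_\omega$ projects to $\rmm_\dX$. By total irreducibility, $S_\omega\cap T$ is finite.
\end{proof}

For tori, this determines the Pinsker components.

\begin{corollary}\label{TorusCor}
In Setting \ref{Setting}, suppose that $X$ is a torus. Then almost every $\mu_\omega$ is the uniform measure on a coset of a closed subgroup. In particular, $\big|\int\zeta\di\mu_\omega\big|\in\{0,1\}$ for every character $\zeta$ of $X$.
\end{corollary}

\begin{proof}
Here $C=X$. Let $S$ be one of the countably many virtually invariant closed subgroups such that $ST=X$ and $S\cap T$ is finite. The stabilizer of $S$ in $\bZ^r$ acts on $X/S\cong T/(S\cap T)$ by an adapted action. By Lemmas \ref{PinskerLemma} and \ref{Dichotomy}, the image of almost every $\mu_\omega$ in $X/S$ is the Haar measure or a Dirac mass.

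By Proposition \ref{CentralProp}, almost every $\mu_\omega\neq\rmm_X$ is invariant under one such $S$. It is then the $S$-invariant lift of its image. That image must be a Dirac mass, so $\mu_\omega$ is uniform on a coset of $S$.
\end{proof}

\section{Case of non-central translations}\label{SecNoncentral}

When $q$ is not central, $D$ is no longer equivariant. However, it is a coordinate of an equivariant map into a torus, and Corollary \ref{TorusCor} can take the place of Lemma \ref{Dichotomy}.

\begin{proof}[Proof of Proposition \ref{NoncentralProp}]
Suppose that $\mu\neq\rmm_X$. Then there is $\xi\neq1$ with $\int\|f_{\omega,\xi}\|_2^2\di\bP>0$.

We first choose $q$. By assumption $Z$ is the center of $G$, and $G/Z$ is a non-trivial nilpotent group, so $N\neq Z$. As $N$ is rational, $N\cap\Gamma$ is not contained in $Z$, and some $c_\gamma$ is non-trivial. The subtori $c_\gamma(A)$, $\gamma\in N\cap\Gamma$, are permuted by $\alpha$. They generate a non-trivial invariant subtorus, which must be $T$. We can therefore fix $\gamma\in N\cap\Gamma$ such that
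\[\chi=\xi\circ c_\gamma\]
is a non-trivial character of $A$. Let $q=\exp(\frac1k\log\gamma)$, a rational element of $N$ with $q^k=\gamma$. It tends to the identity as $k\to\infty$. By dominated convergence, we can fix $k$ so large that
\begin{equation}\label{NonzeroEq}
\int\Phi_{\omega,\xi}(q)\di\bP(\omega)\neq0.
\end{equation}

Let $\nu$ be the law of $(\bar y,D)$ under $\lambda_q$. It projects to $\rmm_A$, and $\bfa$ acts ergodically on $A$. By Lemma \ref{EquivLemma}, the action $\beta$ on the torus $A\times T$, the subtorus $T$ and the measure $\nu$ are as in Setting \ref{Setting}. Apply Corollary \ref{TorusCor} to the character $(v,t)\mapsto\xi(t)$. Together with Lemma \ref{PinskerLemma}, it shows that
\[\Big|\int\xi(D)\di\kappa\Big|\in\{0,1\}\qquad\text{for almost every }\kappa.\]
By \eqref{NonzeroEq} and Lemma \ref{CouplingLemma}, there are now a point $\omega$ with $f:=f_{\omega,\xi}\neq0$ in $L^2(\rmm_X)$, and a component $\kappa$ under which $y$ and $y'$ have law $\mu_\omega$ and $\xi(D)$ is a constant $u$.

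Let $F$ have type $\xi$. Then $F(y')=uF(qy)$ holds $\kappa$-almost surely, so
\[\int F\di\mu_\omega=u\int F(qx)\di\mu_\omega(x).\]
The function $x\mapsto F(qx)$ again has type $\xi$. Iterating $k$ times and using \eqref{CommEq}, we get
\[\int F\di\mu_\omega=u^k\int F(\gamma x)\di\mu_\omega(x)=u^k\int\chi(\bar x)F(x)\di\mu_\omega(x).\]
In other words, $\int\psi F\di\mu_\omega=0$ for the $T$-invariant function $\psi(x)=1-u^k\chi(\bar x)$. Take $F=\overline{\psi f}$. By \eqref{DensityEq},
\[0=\int\psi F\di\mu_\omega=\int|\psi|^2|f|^2\di\rmm_X.\]
Since $\chi$ is a non-trivial character of a torus, $\psi\neq0$ almost everywhere with respect to $\rmm_X$. Hence $f=0$, a contradiction.
\end{proof}

\end{document}
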